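\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\m{{\mathbf m}}
\newcommand\n{{\mathbf n}}
\newcommand\PP{\mathcal P}
\newcommand\BB{\mathcal B}
\newcommand\HH{\mathcal H}
\newcommand\NN{\mathcal N}
\newcommand\MM{\mathcal M}
\newcommand\DD{\mathcal D}
\newcommand\CC{\mathbf C}
\newcommand\EE{\mathbb E}
\newcommand\eps{\varepsilon}

\begin{document}

\title[M\"obius invariant $Q$-spaces]{The Classification of M\"obius Invariant $Q$-Spaces on Bounded Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 32M15, 32A37; Secondary 17C36, 46E22}
\keywords{symmetric domain, $Q_p$-space, Bloch space, BMOA, composition series, Littlewood--Paley identity}

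\begin{abstract}
We classify the M\"obius invariant spaces $Q_{\nu,\m}$ of Arazy and Engli\v s on all irreducible bounded symmetric domains. We determine the exact range in which they are nontrivial, which proves the Arazy--Engli\v s conjecture, and we find all coincidences among the nontrivial spaces. A Littlewood--Paley identity, valid also on domains not of tube type, identifies the analogue of BMOA in this scale.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{\bf Introduction}
The $Q_p$-spaces of Aulaskari, Xiao and Zhao \cite{AXZ} form a scale of M\"obius invariant spaces on the unit disc, leading from the Dirichlet space through BMOA to the Bloch space. They were carried over to the ball in \cite{OYZ} and to strictly pseudoconvex domains in \cite{AC}. A bounded symmetric domain $\Omega=G/K$ of higher rank has many invariant differential operators, and Arazy and Engli\v s \cite{AE} accordingly defined spaces $Q_{\nu,\m}$ depending on a real parameter $\nu$ and a partition $\m$. The basic questions about these spaces were left open in \cite{AE,E}. For which parameters are they {\bf nontrivial}? How do they depend on $\m$? Do they increase {\bf strictly} with $\nu$?

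We answer these questions for every irreducible domain. Let $d$, $r$ and $p$ denote its dimension, rank and genus. The space $Q_{\nu,\m}$ depends on $\m$ only through its height in the Faraut--Kor\'anyi composition series. For every height except possibly the largest, the scale collapses: it is trivial for $\nu\le p-1$ and equals a Bloch space for $\nu>p-1$. In the remaining case, nontriviality holds exactly for $\nu\ge0$ on tube type domains and exactly for $\nu>\frac dr-1$ on the others. The scale then increases strictly until $\nu$ passes $p-1$, and the analogue of BMOA occurs at $\nu=\frac dr$.

The definitions, the theory of the associated Bloch spaces and several special cases are due to \cite{AE}; we recall them in Section \ref{s1}. Our main step is to compute the exact rate at which an invariant derivative decays at the open boundary orbit. This rate turns out to be the only obstruction when $\nu\ge 0$. Strict monotonicity is reduced by convexity to the single parameter $\nu=p-1$, where we combine a {\bf Littlewood--Paley identity} with a random construction. The proofs do not use the classification of symmetric domains.

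\section{\bf Invariant derivatives and $Q$-spaces}\label{s1}
General references for this section are \cite{FK1,FK2,Lo}. Let $\Omega$ be the spectral unit ball of an irreducible hermitian Jordan triple $V$ of dimension $d$ and rank $r$, with characteristic multiplicities $a,b$. Let $G$ be the identity component of the automorphism group of $\Omega$, and $K$ the stabilizer of $0$. Put
$$\kappa_j:=1+\tfrac a2(j-1),\qquad\kappa:=\kappa_r.$$
Then $d/r=\kappa+b$, and the genus is $p=2\kappa+b$. The domain is of {\bf tube type} if $b=0$.

Fix a frame $e_1,\dots,e_r$ and put $e:=e_1+\dots+e_r$. Every $z\in\Omega$ has the form $z=kt$, with $k\in K$, $t=\sum t_ie_i$ and $0\le t_i<1$. We write
$$u_i:=1-t_i^2,\qquad h(z):=u_1\cdots u_r,\qquad d\mu(z):=h(z)^{-p}\,dz.$$
The measure $\mu$ is $G$-invariant. In polar coordinates,
\begin{equation}\label{polar}
d\mu=\mathrm{const.}\ \prod_iu_i^{-p}(1-u_i)^b\prod_{i<j}|u_i-u_j|^a\ du\,dk .
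\end{equation}
Hence $h^\alpha$ is $\mu$-integrable if and only if $\alpha>p-1$.

The polynomial algebra of $V$ is a sum $\PP=\sum_\m\PP_\m$ of inequivalent irreducible $K$-modules, indexed by the partitions $\m=(m_1\ge\dots\ge m_r\ge0)$. The module $\PP_\m$ is generated by the {\bf conical polynomial}
$$N_\m=N_1^{m_1-m_2}N_2^{m_2-m_3}\cdots N_r^{m_r},$$
where $N_1,\dots,N_r$ are the Jordan theoretic minors \cite{U2}. We denote by $(\cdot|\cdot)$ and $\|\cdot\|$ the Fischer inner product and norm. All inner products are linear in the first variable. If $E^\m$ is the reproducing kernel of $\PP_\m$, the Faraut--Kor\'anyi formula \cite{FK1} reads
\begin{equation}\label{FK}
h(z)^{-\nu}=\sum_\m(\nu)_\m\,E^\m(z,z),\qquad(\nu)_\m:=\prod_{j=1}^r\big(\nu-\tfrac a2(j-1)\big)_{m_j}.
\end{equation}
Let $f_\m$ be the $\PP_\m$-component of the Taylor series of $f$ at $0$. For $\nu>\kappa-1$, the holomorphic functions on $\Omega$ with
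$$\|f\|_{\HH_\nu}^2:=\sum_\m\frac{\|f_\m\|^2}{(\nu)_\m}<\infty$$
form a reproducing kernel Hilbert space $\HH_\nu$. For $\nu=d/r$ it is the Hardy space $H^2(S)$ of the Shilov boundary $S$.

Let $\m\ne0$, and let $f$ be holomorphic on $\Omega$. The length of the {\bf invariant derivative} of type $\m$ is
$$|\nabla_\m f|(z):=\|(f\circ g)_\m\|\qquad(g\in G,\ g(0)=z).$$
It does not depend on the choice of $g$, and $|\nabla_\m(f\circ g)|=|\nabla_\m f|\circ g$. In the notation of \cite{AE} we have $|\nabla_\m f|^2=\Delta_\m|f|^2$, where $\Delta_\m$ is the invariant differential operator with symbol $E^\m$ at the origin. For $\nu\in\mathbf R$ and $1\le s<\infty$, let $Q^s_{\nu,\m}$ be the space of holomorphic functions with
\begin{equation}\label{Q}
\sup_{g\in G}\int_\Omega|\nabla_\m(f\circ g)|^s\,h^\nu\,d\mu
=\sup_{g\in G}\int_\Omega|\nabla_\m f|^s\,(h\circ g)^\nu\,d\mu<\infty .
\end{equation}
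The {\bf $Q$-spaces} of \cite{AE} are $Q_{\nu,\m}:=Q^2_{\nu,\m}$, with the square root $\|f\|_{\nu,\m}$ of \eqref{Q} as seminorm. They increase with $\nu$. The {\bf Bloch space} $\BB_\m$ is defined by the seminorm $\|f\|_{\BB_\m}:=\sup_\Omega|\nabla_\m f|$. All these spaces contain
$$\NN_\m:=\{f:\ |\nabla_\m f|\equiv0\},$$
and a space is called {\bf trivial} if it equals $\NN_\m$. Finally, the {\bf height} $q(\m)$ is the order of the zero of $\nu\mapsto(\nu)_\m$ at $\nu=0$.

Arazy and Engli\v s showed that $\BB_\m$ depends only on $q(\m)$, and that $Q_{\nu,\m}$ is trivial for $\nu<0$. For $r>1$ and $\m=(1,0,\dots,0)$ they proved that $Q_{\nu,\m}$ is trivial for $\nu\le p-1$ and is Timoney's Bloch space \cite{T} for $\nu>p-1$. On tube type domains with integral $d/r$, the partition $(\frac dr,\dots,\frac dr)$ gives nontrivial spaces for all $\nu\ge0$. For these domains they conjectured that $Q_{\nu,\m}$ is nontrivial precisely for $\nu\ge0$ when $q(\m)$ is maximal, and precisely for $\nu>p-1$ otherwise. They also asked for the range on the remaining domains, whether $Q_{\nu,\m}$ depends only on $\nu$ and $q(\m)$, and whether the inclusions in $\nu$ are strict \cite{AE,E}. For the general theory of invariant spaces, see the surveys \cite{A,C}.

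\section{\bf Composition series and basic partitions}
The height $q(\m)$ is the number of indices $j$ such that $\kappa_j$ is an integer and $m_j\ge\kappa_j$. For $\m\ne0$ let $j$ be the largest such index. We call
$$\n:=(\underbrace{\kappa_j,\dots,\kappa_j}_j,0,\dots,0)$$
the {\bf basic partition} of $\m$. Since the $\kappa_i$ increase with $i$, every partition $\m'$ satisfies
\begin{equation}\label{basic}
q(\m')\ge q(\m)\iff\m'\supset\n,
\end{equation}
and $q(\n)=q(\m)$. We call $\m$ {\bf full} if $j=r$, that is, if $\kappa$ is an integer and $m_r\ge\kappa$. If $\kappa$ is an integer, the full partitions are those of maximal height. Otherwise there are none.

For $v\in V$ let $v^*(z):=(z|v)$. Multiplication by $v^*$ is the Fischer adjoint of the derivative $\partial_v$. By the Pieri rule \cite{U1,A}, the products $v^*f$ with $v\in V$ and $f\in\PP_\m$ span $\sum_j\PP_{\m+\eps_j}$. Here $\eps_j$ is the $j$-th unit vector, and terms which are not partitions are omitted.

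The complexified Lie algebra $\mathfrak g^\CC$ of $G$ is spanned by the $\partial_v$, the linear vector fields in $\mathfrak k^\CC$, and the quadratic vector fields $X_v:=\{z,v,z\}\frac\partial{\partial z}$. The triple product is normalized so that $\{z,v,z\}=z^2\bar v$ on the disc. The adjoint of $\partial_v$ in $\HH_\nu$ is $X_v+\nu v^*$. Equivalently, for $f\in\PP_\m$,
\begin{equation}\label{X}
X_vf=\sum_j\big(m_j-\tfrac a2(j-1)\big)\,(v^*f)_{\m+\eps_j}.
\end{equation}
The coefficient in \eqref{X} vanishes exactly when the new box raises the height. Thus $\mathfrak g^\CC$ can remove any box, and can add exactly those boxes which preserve the height. This gives the {\bf composition series} of \cite{FK1}: the nonzero $\mathfrak g^\CC$-invariant subspaces of $\PP$ are
$$\MM_q:=\sum_{q(\m)\le q}\PP_\m,\qquad q\ge0 .$$
The Casimir operator of $G$ is a scalar on each $\PP_\m$, commutes with the $\partial_v$ and kills the constants. It therefore kills all holomorphic functions.

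Let $U(z)$ be the Bergman ball of radius $1$ about $z$.

\begin{proposition}\label{height}
Let $q(\m')\ge q(\m)$ and $1\le s<\infty$. There is a constant $C$ such that, for all holomorphic $f$ and all $z\in\Omega$,
\begin{equation}\label{mean}
|\nabla_{\m'}f|^s(z)\le C\int_{U(z)}|\nabla_\m f|^s\,d\mu .
\end{equation}
Consequently $Q^s_{\nu,\m}\subset Q^s_{\nu,\m'}$ and $\BB_\m\subset\BB_{\m'}$ continuously. Moreover $Q^s_{\nu,\m}\subset\BB_\m$ continuously, with equality and equivalent seminorms if $\nu>p-1$.
\end{proposition}
\begin{proof}
By invariance it suffices to prove \eqref{mean} for $z=0$. Let $W\subset\PP$ be the span of the polynomials $A^*\pi$, where $\pi\in\PP_\m$ and $A^*$ is the Fischer adjoint of an element $A$ of the enveloping algebra of $\mathfrak g^\CC$. Then $W$ is a sum of $K$-types. Its orthogonal complement is $\mathfrak g^\CC$-invariant and does not contain $\PP_\m$, so it lies in $\MM_{q(\m)-1}$. Hence $\PP_{\m'}\subset W$.

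It follows that each coordinate of $f_{\m'}$ is a fixed finite linear combination of coordinates of vectors $(Af)_\m$. These vectors are derivatives at the identity of the function
$$\Phi:G\to\PP_\m,\qquad\Phi(g):=(f\circ g)_\m .$$
Choose orthonormal bases $(Y_i)$ of $\mathfrak k$ and $(Z_i)$ of its orthogonal complement in $\mathfrak g$, and view them as left invariant vector fields. The Casimir operator $\sum Z_i^2-\sum Y_i^2$ kills $\Phi$, and $\sum Y_i^2$ multiplies $\Phi$ by a scalar depending only on $\m$. Thus $\Phi$ is an eigenfunction of the elliptic operator $\sum Z_i^2+\sum Y_i^2$, with an eigenvalue independent of $f$. Interior elliptic estimates bound each derivative of $\Phi$ at the identity by the $L^s$-norm of $\Phi$ on $\{g:\ g(0)\in U(0)\}$. Since $\|\Phi(g)\|=|\nabla_\m f|(g(0))$, this proves \eqref{mean}.

We have $h(w)\asymp h(z)$ for $w\in U(z)$, and $\mu(U(z))$ is constant. By \eqref{mean} and Fubini's theorem,
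$$\int|\nabla_{\m'}f|^sh^\nu\,d\mu\le C\int|\nabla_\m f|^sh^\nu\,d\mu .$$
Applied to $f\circ g$, this gives the first inclusion. The second is immediate from \eqref{mean}. The third follows from \eqref{mean} for $f\circ g$, with $\m'=\m$ and $z=0$. For $\nu>p-1$ its converse holds because $h^\nu d\mu$ is a finite measure.
\end{proof}

We may therefore replace $\m$ by its basic partition $\n$. Consider the constant coefficient operator
$$Df(z):=\big(f(z+\cdot\,)\big)_\n ,$$
which maps holomorphic functions to holomorphic $\PP_\n$-valued functions. Let $B_z:=B(z,z)^{1/2}\in K^\CC$ be the square root of the Bergman operator. The next lemma expresses the well known fact that $D$ is a covariant differential operator (cf.\ \cite{J}).

\begin{lemma}\label{cov}
For a basic partition $\n$ we have $|\nabla_\n f|(z)=\|Df(z)\circ B_z\|$.
\end{lemma}
\begin{proof}
The M\"obius transformation taking $0$ to $z$ is $g_z(x)=z+B_z(x^{-z})$, where the quasi-inverse map $x\mapsto x^{-z}$ is the time one flow of $-X_z$ \cite{Lo}. Put $\varphi(x):=f(z+B_zx)$. As power series, $f\circ g_z=\exp(-X_z)\varphi$. The operator $X_z$ raises the degree by one. By \eqref{basic}, the terms of $\varphi$ of degree less than $|\n|$ lie in the invariant subspace $\MM_{q(\n)-1}$, so they do not contribute to the $\n$-component. Hence $(f\circ g_z)_\n=\varphi_\n=Df(z)\circ B_z$.
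\end{proof}

Since $D$ kills $\PP_{\m'}$ unless $\m'\supset\n$, Lemma \ref{cov} and \eqref{mean} show that
\begin{equation}\label{null}
\NN_\m=\NN_\n=\{f:\ f_{\m'}=0\ \text{ for all }\m'\supset\n\}.
\end{equation}

\section{\bf Boundary exponents}
Let $V=\sum_{0\le i\le j\le r}V_{ij}$ be the joint Peirce decomposition for the frame. For $t=\sum t_ie_i$, the operator $B_t$ acts on $V_{ij}$ as $\sqrt{u_iu_j}$, where $u_0:=1$ \cite{Lo}. Hence each $\PP_\m$ has an orthonormal basis of {\bf weight vectors} $\pi$, which satisfy
\begin{equation}\label{weight}
\pi\circ B_t=u_1^{w_1/2}\cdots u_r^{w_r/2}\ \pi
\end{equation}
with integers $w_i\ge0$. The number $w_1$ is the weighted degree of $\pi$ when the variables in the Peirce spaces $V_2(e_1)$, $V_1(e_1)$, $V_0(e_1)$ have degrees $2,1,0$.

The {\bf boundary exponent} $\gamma=\gamma(\m)$ is the smallest value of $w_1$ on $\PP_\n$, where $\n$ is the basic partition of $\m$. Every permutation of the frame is induced by an element of $K$, so all weights of $\PP_\n$ satisfy $w_i\ge\gamma$ for each $i$. Since $B_{kt}=kB_tk^{-1}$, it follows that
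\begin{equation}\label{decay}
\|\pi\circ B_z\|^2\le\Big(\frac{h(z)}{h(\rho z)}\Big)^\gamma\,\|\pi\circ B_{\rho z}\|^2\qquad(\pi\in\PP_\n,\ 0\le\rho\le1).
\end{equation}
For $\rho=0$ this says $\|\pi\circ B_z\|^2\le h(z)^\gamma\|\pi\|^2$. The dilations $f^\rho(z):=f(\rho z)$ satisfy $Df^\rho(z)=\rho^{|\n|}Df(\rho z)$, so \eqref{decay} also gives
\begin{equation}\label{dil}
|\nabla_\n f^\rho|^2(z)\le\Big(\frac{h(z)}{h(\rho z)}\Big)^\gamma\,|\nabla_\n f|^2(\rho z).
\end{equation}

\begin{proposition}\label{gamma}
The boundary exponent is
$$\gamma=\begin{cases}0&\text{if $\m$ is not full,}\\
2\kappa&\text{if $\m$ is full and $b=0$,}\\
\kappa&\text{if $\m$ is full and $b>0$.}\end{cases}$$
\end{proposition}
\begin{proof}
Suppose that $\n$ has length $j<r$. The $\kappa_j$-th power of the minor attached to $e_2+\dots+e_{j+1}$ belongs to $\PP_\n$ and has $w_1=0$.

Now let $\n=(\kappa,\dots,\kappa)$. Put $\mathbf 1:=(1,\dots,1)$, and let $\gamma_1$ be the smallest value of $w_1$ on $\PP_{\mathbf 1}$. The polynomials $N_r\circ k$, $k\in K$, span $\PP_{\mathbf 1}$, and their $\kappa$-th powers span $\PP_\n$. The lowest weighted degree of a product is the sum of the lowest weighted degrees of its factors. Hence $\gamma=\kappa\gamma_1$.

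If $b=0$, then $\PP_{\mathbf 1}=\CC N_r$ and $\gamma_1=2$. Let $b>0$. The top degree term of \eqref{FK} for $\nu=-1$ gives
\begin{equation}\label{E1}
E^{\mathbf 1}(z,z)=c\,t_1^2\cdots t_r^2,\qquad c>0 .
\end{equation}
Thus $\PP_{\mathbf 1}$ vanishes on all elements of rank less than $r$, in particular on $V_0(e_1)$. This shows $\gamma_1\ge1$. Since $\dim V_{01}=b>0$, there is a minimal tripotent $v\in V_{01}$, and $v,e_2,\dots,e_r$ is a frame. At $z=\zeta v+e_2+\dots+e_r$, each weight vector is a constant multiple of $\zeta^{w_1}$, whereas \eqref{E1} equals $c|\zeta|^2$. Therefore $w_1=1$ occurs, and $\gamma_1=1$.
\end{proof}

We can now decide the question of nontriviality.

\begin{theorem}\label{range}
Let $\m\ne0$ and $1\le s<\infty$. The space $Q^s_{\nu,\m}$ is nontrivial if and only if
$$\nu\ge0\qquad\text{and}\qquad\nu+\frac{s\gamma}2>p-1 .$$
In this case it contains every function holomorphic in a neighborhood of $\overline\Omega$.
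\end{theorem}
\begin{proof}
By Proposition \ref{height} we may assume $\m=\n$. Put $\alpha:=s\gamma/2$.

Suppose that both inequalities hold and that $f$ is holomorphic near $\overline\Omega$. Then $Df$ is bounded, so $|\nabla_\n f|^s\le Ch^\alpha$ by Lemma \ref{cov} and \eqref{decay}. Since $\alpha,\nu\ge0$, we have $x^\alpha y^\nu\le x^{\alpha+\nu}+y^{\alpha+\nu}$ for $x,y>0$. The invariance of $\mu$ now yields
$$\int|\nabla_\n f|^s\,(h\circ g)^\nu\,d\mu\le2C\int h^{\alpha+\nu}\,d\mu<\infty$$
for all $g\in G$. In particular $Q^s_{\nu,\n}$ contains $N_\n$, which is not in $\NN_\n$.

Conversely, let $f\in Q^s_{\nu,\n}\setminus\NN_\n$. After composing with an element of $G$, we may assume $\pi:=Df(0)\ne0$. As $g(0)$ tends to the boundary, $h\circ g$ tends to $0$ uniformly on $U(0)$. So \eqref{Q} forces $\nu\ge0$.

The function $\zeta\mapsto\|Df(\zeta z)\circ B_z\|^s$ is subharmonic, and $B_{\zeta z}=B_z$ for $|\zeta|=1$. Averaging over circles gives
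$$\int\|\pi\circ B_z\|^s\,h^\nu\,d\mu\le\int|\nabla_\n f|^s\,h^\nu\,d\mu<\infty .$$
Choose a unit weight vector $\pi_0\in\PP_\n$ with $w_1=\gamma$. By \eqref{weight},
$$\|\pi\circ B_{kt}\|=\|(\pi\circ k)\circ B_t\|\ge|(\pi\circ k|\pi_0)|\ u_1^{\gamma/2}\prod_{i\ge2}u_i^{w_i/2}.$$
Since $\PP_\n$ is irreducible, $\int_K|(\pi\circ k|\pi_0)|^s\,dk>0$. We insert this into \eqref{polar} and integrate only over $u_1<\frac14$ and $u_2,\dots,u_r>\frac12$. It follows that $\int_0^{1/4}u_1^{\alpha+\nu-p}\,du_1$ is finite, that is, $\alpha+\nu>p-1$.
\end{proof}

\begin{remark}
For $\nu=0$ the spaces $Q^s_{0,\m}$ are {\bf invariant Besov spaces}. They are nontrivial exactly when $\m$ is full and $s>2(p-1)/\gamma$. On the ball of dimension $d\ge2$ this is the cut-off $s>2d$ of \cite{AFJP}. On tube type domains it is the range $s>2-r/d$ which appears in \cite{G}. For $s=2$, the inequality $\nu+\gamma>p-1$ is Harish-Chandra's convergence condition for the $\PP_\n$-valued weighted Bergman norm used in the next section.
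\end{remark}

\section{\bf A Littlewood--Paley identity}
In this section and the next, $\kappa$ is an integer and $\n=(\kappa,\dots,\kappa)$. The operator $D$ maps $\PP$ to the space $\PP\otimes\PP_\n$ of $\PP_\n$-valued polynomials. It is equivariant if $k\in K$ sends $F(z)$ to $F(kz)\circ k$. We give $\PP\otimes\PP_\n$ the tensor product of the Fischer inner products.

\begin{lemma}\label{mult}
Let $\m\supset\n$. Then $D\PP_\m$ is the only submodule of $\PP\otimes\PP_\n$ isomorphic to $\PP_\m$, and
$$\|Df\|^2=\beta_\m\|f\|^2\quad(f\in\PP_\m),\qquad
\beta_\m:=\frac1{\|N_\n\|^2}\ \frac{(\kappa)_\m}{(\kappa)_{\m-\n}}.$$
\end{lemma}
\begin{proof}
Consider the Peirce decomposition $V=V_2(e)\oplus V_1(e)$. The transformations which are the identity on $V_2(e)$ and a unimodular scalar on $V_1(e)$ form a subgroup $T\subset K$. A polynomial is $T$-invariant exactly when it depends only on the $V_2(e)$-variable. By \eqref{E1}, which holds for every $b$, the restriction of an element of $\PP_{\mathbf 1}$ to $V_2(e)$ vanishes on the zero set of the irreducible polynomial $N_r$. It is therefore a constant multiple of $N_r$. Since $\PP_\n$ is spanned by $\kappa$-th powers of such elements, its $T$-invariant vectors are the multiples of $N_\n=N_r^\kappa$.

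Let $F$ be the image of $N_\m$ under an equivariant map $\PP_\m\to\PP\otimes\PP_\n$. The conical polynomials are eigenvectors of a Borel subgroup of $K^\CC$ whose orbit through $e$ is open in $V$ \cite{U2,FK1}. Hence $F$ is determined by $F(e)$. As $T$ fixes $e$ and $N_\m$, we have $F(e)\in\CC N_\n$. Thus $\PP_\m$ occurs at most once.

For each $z$ the polynomial $N_\m(z+\cdot\,)$ is $T$-invariant. Therefore
$$DN_\m(z)=\frac{\big(N_r(\partial)^\kappa N_\m\big)(z)}{\|N_\n\|^2}\ N_\n ,$$
where $N_r(\partial)$ is the Fischer adjoint of multiplication by $N_r$. The Cayley identity \cite[Proposition VII.1.6]{FK2} states that
\begin{equation}\label{cayley}
N_r(\partial)N_\m=\prod_{j=1}^r\big(m_j+\tfrac a2(r-j)\big)\,N_{\m-\mathbf 1}
=\frac{(\kappa)_\m}{(\kappa)_{\m-\mathbf 1}}\,N_{\m-\mathbf 1}.
\end{equation}
Applying it $\kappa$ times, we find
$$\|DN_\m\|^2=\|N_\n\|^{-2}\big(N_r^\kappa\,N_r(\partial)^\kappa N_\m\,\big|\,N_\m\big)=\beta_\m\|N_\m\|^2 .$$
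The assertions follow from Schur's lemma.
\end{proof}

\begin{theorem}\label{LP}
Let $\nu>p-1-\gamma$. There is a constant $c_\nu>0$ such that every holomorphic function $f$ on $\Omega$ satisfies
\begin{equation}\label{LPeq}
\int_\Omega|\nabla_\n f|^2\,h^\nu\,d\mu
=c_\nu\sum_{\m\supset\n}\frac{(\kappa)_\m}{(\kappa)_{\m-\n}\,(\nu+\kappa)_\m}\ \|f_\m\|^2 .
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{decay}, the $K$-invariant inner product
$$\langle F,F'\rangle:=\int_\Omega\big(F(z)\circ B_z\,\big|\,F'(z)\circ B_z\big)\,h^\nu\,d\mu$$
is defined for bounded $\PP_\n$-valued functions $F,F'$. Put $[f,\varphi]:=\langle Df,D\varphi\rangle$. For this form the spaces $\PP_\m$ are mutually orthogonal, and $[f,\varphi]=I_\m\,(f|\varphi)$ on $\PP_\m$ for some constant $I_\m$. We have $I_\m>0$ if $\m\supset\n$, and $I_\m=0$ otherwise.

Let $g_\tau\in G$ be the flow of $\xi:=\partial_v-X_v$. By Lemma \ref{cov}, polarization and the invariance of $\mu$, any two polynomials $f,\varphi$ satisfy
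$$[f\circ g_\tau,\varphi\circ g_\tau]
=\int_\Omega\big(Df(z)\circ B_z\,\big|\,D\varphi(z)\circ B_z\big)\,(h\circ g_{-\tau})^\nu\,d\mu .$$
We have $h\circ g=|\det g'|^{2/p}\,h$ for $g\in G$, and the divergence of $X_v$ is $p\,v^*$. Since $g_\tau$ is holomorphic near $\overline\Omega$ for small $\tau$, we may differentiate under the integral signs at $\tau=0$. This gives
\begin{equation}\label{inf}
[\xi f,\varphi]+[f,\xi\varphi]=\nu\langle v^*Df,D\varphi\rangle+\nu\langle Df,v^*D\varphi\rangle .
\end{equation}

Let $\m\supset\n$, and suppose that $\m':=\m+\eps_j$ is a partition. By the Pieri rule we can choose $v\in V$, $f\in\PP_\m$ and $\varphi\in\PP_{\m'}$ with $(v^*f|\varphi)=(f|\partial_v\varphi)=1$. Put $x:=m_j-\frac a2(j-1)\ge1$. Polynomials of different degrees are orthogonal, so \eqref{inf} and \eqref{X} yield
$$I_\m-x\,I_{\m'}=\nu\,\langle v^*Df,D\varphi\rangle .$$
By Lemma \ref{mult}, $D\PP_{\m'}$ is a whole isotypic component of $\PP\otimes\PP_\n$. Hence
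$$\langle F,D\varphi\rangle=\frac{I_{\m'}}{\beta_{\m'}}\,(F|D\varphi)\qquad\text{for all }F\in\PP\otimes\PP_\n .$$
As $D$ commutes with $\partial_v$, we also have $(v^*Df|D\varphi)=(Df|D\partial_v\varphi)=\beta_\m$. Finally $\beta_\m/\beta_{\m'}=x/(x+\kappa)$. Together these give
$$I_\m=\Big(x+\frac{\nu x}{x+\kappa}\Big)I_{\m'},\qquad\text{that is,}\qquad
\frac{I_\m}{\beta_\m}=(\nu+\kappa+x)\,\frac{I_{\m'}}{\beta_{\m'}} .$$
Since $(\nu+\kappa)_{\m'}=(\nu+\kappa+x)(\nu+\kappa)_\m$, the number $(\nu+\kappa)_\m I_\m/\beta_\m$ is the same for all $\m\supset\n$. It is positive because $\nu>-1$. This proves \eqref{LPeq} for polynomials.

For general $f$, the components $f_\m$ remain orthogonal if we integrate over $\rho\Omega$ with $\rho<1$, where the homogeneous expansion converges uniformly with its derivatives. Letting $\rho\to1$, we obtain \eqref{LPeq} by monotone convergence.
\end{proof}

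\begin{remark}
On tube type domains $D$ is a scalar operator, and \eqref{LPeq} is a known consequence of \eqref{FK} and \eqref{cayley}; see \cite{A}. On the classical domains not of tube type, the ratios $I_\m/\beta_\m$ can also be read off from Nakahama's case-by-case computation of vector valued Bergman norms \cite{N}. For the $16$-dimensional exceptional domain, that paper gives a partial result and a conjecture. The proof above covers all domains at once, for the $K$-types in the range of $D$.
\end{remark}

\begin{corollary}\label{bmo}
Let $\nu>\frac dr-1$. For all holomorphic $f$,
\begin{equation}\label{dist}
\int_\Omega|\nabla_\n f|^2\,h^\nu\,d\mu\asymp\sum_{\m\supset\n}\frac{\|f_\m\|^2}{(\nu)_\m}
=\inf_{\varphi\in\NN_\n}\|f-\varphi\|_{\HH_\nu}^2 .
\end{equation}
In particular, $Q_{d/r,\n}$ consists of the functions of {\bf bounded mean oscillation} modulo $\NN_\n$:
$$\|f\|_{d/r,\n}\asymp\sup_{g\in G}\ \inf_{\varphi\in\NN_\n}\|f\circ g-\varphi\|_{H^2(S)} .$$
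For real $\nu$, we have $H^\infty(\Omega)\subset Q_{\nu,\n}$ if and only if $\nu\ge\frac dr$.
\end{corollary}
\begin{proof}
The inequality $\nu>\frac dr-1$ implies both $\nu>\kappa-1$ and $\nu>p-1-\gamma$. With $x_j:=m_j-\frac a2(j-1)\ge1$, we have
$$\frac{(\kappa)_\m\,(\nu)_\m}{(\kappa)_{\m-\n}\,(\nu+\kappa)_\m}
=\mathrm{const.}\ \prod_{j=1}^r\frac{(x_j)_\kappa}{(x_j+\nu)_\kappa}\asymp1 .$$
So \eqref{dist} follows from \eqref{LPeq} and \eqref{null}. The description of $Q_{d/r,\n}$ is a special case, and it shows that $H^\infty\subset Q_{\nu,\n}$ for $\nu\ge d/r$.

Suppose that $H^\infty\subset Q_{\nu,\n}$ for some $\nu<d/r$. We may assume $\nu>\frac dr-1$. The seminorm $\|\cdot\|_{\nu,\n}$ is finite and lower semicontinuous on the Banach space $H^\infty$, hence bounded. By \eqref{dist},
\begin{equation}\label{sup}
\ell^{\,d/r-\nu}\,\|f\|_{L^2(S)}^2\le C\,\|f\|_\infty^2\qquad(f\in\PP_{\n+\ell\eps_1},\ \ell\ge1).
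\end{equation}
Let $f$ be a $K$-invariant complex Gaussian random element of $\PP_{\n+\ell\eps_1}$, normalized by $\EE|f|^2=1$ on $S$. Fix an integer $i\ge1$. The power $f^i$ lies in the space of homogeneous polynomials of degree $i(|\n|+\ell)$. This space is $K$-invariant of dimension at most $C_i\ell^d$, and $K$ is transitive on $S$. Therefore
$$\EE\|f\|_\infty^{2i}\le C_i\,\ell^d\ \EE\|f^i\|_{L^2(S)}^2=C_i\,\ell^d\,i!\,.$$
Taking expectations in \eqref{sup} gives $\ell^{\,d/r-\nu}=O(\ell^{\,d/i})$ as $\ell\to\infty$. This is false for large $i$.
\end{proof}

\begin{remark}
At the parameters $\nu_i=\frac dr+\frac a2(r-i)$, $1\le i\le r$, the norm of $\HH_{\nu_i}$ is an $L^2$-norm over the $i$-th boundary orbit \cite{AU}. Thus $Q_{\nu_i,\n}$ is a BMOA type space for that orbit. Theorem \ref{main} below shows that these $r$ spaces differ from each other and from the Bloch space.
\end{remark}

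\section{\bf Random Bloch functions}
We now show that the scale has not reached the Bloch space at $\nu=p-1$. On the disc, random series are a classical source of Bloch functions \cite{ACP}. In higher rank we use the {\bf generalized Dirichlet space} $\DD$, defined by the seminorm
$$\|f\|_\DD^2:=\sum_{\m\supset\n}\frac{\|f_\m\|^2}{(\kappa)_{\m-\n}} .$$
It is known \cite{FK1,A} that $f\mapsto f\circ g$ is unitary on the Hilbert space $\DD/\NN_\n$ for every $g\in G$. On $\PP_\n$ the Dirichlet norm equals the Fischer norm. Hence every orthonormal basis $(\varphi_\alpha)$ of $\DD/\NN_\n$ satisfies
\begin{equation}\label{bessel}
\sum_\alpha|\nabla_\n\varphi_\alpha|^2(g(0))=\sum_\alpha\|(\varphi_\alpha\circ g)_\n\|^2=\dim\PP_\n .
\end{equation}
For $\ell\ge2$ let $(\varphi_{\ell,\alpha})_\alpha$ be a $\DD$-orthonormal basis of $\PP_{\n+\ell\eps_1}$, and put
$$\Psi_\ell:=\sum_\alpha|\nabla_\n\varphi_{\ell,\alpha}|^2 .$$

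\begin{lemma}\label{var}
There is a constant $C_0$ such that
$$\sum_{\ell\ge2}\frac{\Psi_\ell(z)}{\log\ell}\le\frac{C_0}{1-\log h(z)}\qquad(z\in\Omega).$$
\end{lemma}
\begin{proof}
By \eqref{bessel} we have $\sum_\ell\Psi_\ell\le\dim\PP_\n$. Apply \eqref{dil} with $\rho^2=1-1/\ell$ to the polynomials $\varphi_{\ell,\alpha}$, which are homogeneous of degree $|\n|+\ell$. The factor $\rho^{2(|\n|+\ell)}$ is bounded below, and $h(\rho z)\ge\ell^{-r}$. Therefore
$$\Psi_\ell(z)\le C\big(\ell^rh(z)\big)^\gamma .$$
Put $M:=h(z)^{-1/(2r+2)}$. Since $\gamma\ge1$ and $M^rh(z)\le1$, the terms with $\ell\le M$ contribute at most $CM^{r+1}h(z)=Ch(z)^{1/2}$. The remaining terms contribute at most $\dim\PP_\n/\log\max(M,2)$. Both bounds have the required size.
\end{proof}

\begin{proposition}\label{random}
There exists $f\in\BB_\n$ with $\int_\Omega|\nabla_\n f|^2\,h^{p-1}\,d\mu=\infty$. In particular $Q_{p-1,\n}\ne\BB_\n$.
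\end{proposition}
\begin{proof}
Let $\eta_{\ell,\alpha}$ be independent standard complex Gaussian variables, and put
$$f:=\sum_{\ell\ge2}\frac1{\sqrt{\log\ell}}\sum_\alpha\eta_{\ell,\alpha}\,\varphi_{\ell,\alpha}.$$
Since $(\kappa)_{\m-\n}\le(\kappa)_\m$, formula \eqref{FK} gives $\sum_{\ell,\alpha}|\varphi_{\ell,\alpha}|^2\le h^{-\kappa}$. So the series almost surely converges locally uniformly on $\Omega$.

A centered complex Gaussian vector $Y$ with $\EE\|Y\|^2\le\sigma^2$ and covariance eigenvalues $\lambda_i$ satisfies
$$\EE\exp\frac{\|Y\|^2}{2\sigma^2}=\prod_i\Big(1-\frac{\lambda_i}{2\sigma^2}\Big)^{-1}\le2 .$$
We apply this to $Y=Df(z)\circ B_z$, using Lemma \ref{var}. With $\theta:=|\nabla_\n f|^2/(2C_0)$, we get $\EE\big(\exp(\theta)\,h^{-\theta}\big)\le2$ at every point of $\Omega$. Since $\Omega$ has finite Lebesgue measure, almost surely
$$\int_{\{\theta>p\}}\theta\,d\mu\le\int_\Omega\exp(\theta)\,h^{-\theta}\,dz<\infty .$$
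Then $\int_{U(z)}\theta\,d\mu$ is bounded in $z$, and \eqref{mean} shows that $f\in\BB_\n$.

On the other hand, Theorem \ref{LP} gives
$$\int_\Omega|\nabla_\n f|^2\,h^{p-1}\,d\mu=\sum_{\ell,\alpha}b_\ell\,|\eta_{\ell,\alpha}|^2,\qquad
b_\ell:=\frac{c_{p-1}}{\log\ell}\ \frac{(\kappa)_{\n+\ell\eps_1}}{(p-1+\kappa)_{\n+\ell\eps_1}}\asymp\frac{\ell^{1-p}}{\log\ell}.$$
The space $\PP_{\ell\eps_1}$ is the degree $\ell$ part of the coordinate ring of the cone of elements of rank at most one. This cone has dimension $1+a(r-1)+b=p-1$. By Weyl's dimension formula,
$$\dim\PP_{\n+\ell\eps_1}\ge\dim\PP_{\ell\eps_1}\ge c\,\ell^{p-2}$$
with $c>0$. Since $\sum1/(\ell\log\ell)$ diverges, so does $\sum_{\ell,\alpha}b_\ell$. Hence
$$\EE\exp\Big(-\sum_{\ell,\alpha}b_\ell|\eta_{\ell,\alpha}|^2\Big)=\prod_{\ell,\alpha}(1+b_\ell)^{-1}=0,$$
and the integral is almost surely infinite.
\end{proof}

\section{\bf Classification of the $Q$-spaces}
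We return to an arbitrary irreducible domain and collect the answers to the questions of Section \ref{s1}.

\begin{theorem}\label{main}
Let $\Omega$ be an irreducible bounded symmetric domain, and let $\m,\m'$ be nonzero partitions.
\begin{itemize}
\item[(i)] The space $Q_{\nu,\m}$ is nontrivial if and only if
$$\begin{cases}\nu>p-1&\text{when $\m$ is not full,}\\
\nu\ge0&\text{when $\m$ is full and $\Omega$ is of tube type,}\\
\nu>\frac dr-1&\text{when $\m$ is full and $\Omega$ is not of tube type.}\end{cases}$$
\item[(ii)] If $q(\m)=q(\m')$, then $Q_{\nu,\m}=Q_{\nu,\m'}$ for every $\nu$, with equivalent seminorms. If $\nu>p-1$, then $Q_{\nu,\m}=\BB_\m$.
\item[(iii)] Two nontrivial spaces $Q_{\nu,\m}$ and $Q_{\nu',\m'}$ coincide if and only if $q(\m)=q(\m')$ and either $\nu=\nu'$ or $\nu,\nu'>p-1$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) is the case $s=2$ of Theorem \ref{range}, combined with Proposition \ref{gamma}. Part (ii) and the sufficiency in (iii) follow from Proposition \ref{height}. It remains to exclude other coincidences. Let $\n$ be the basic partition of $\m$, and let $j$ be its length.

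Suppose first that $q(\m)<q(\m')$. The function
$$f:=\sum_{\ell\ge1}\ell^{\kappa_j}\,N_1^\ell\,N_\n$$
is holomorphic on $\Omega$, since $|N_1|<1$ there. Its terms are conical polynomials of height $q(\m)$, so $f\in\NN_{\m'}\subset Q_{\nu',\m'}$ by \eqref{null}. The Cayley identity \eqref{cayley} for the Jordan algebra $V_2(e_1+\dots+e_j)$ gives $N_j(\partial)^{\kappa_j}(N_1^\ell N_\n)=a_\ell N_1^\ell$ with $a_\ell\ge1$. Moreover $N_\n$ is a weight vector with $w_1=2\kappa_j$. For $0<x<1$ we obtain
$$\|N_\n\|\ |\nabla_\n f|(xe_1)\ge(1-x^2)^{\kappa_j}\,\big|(Df(xe_1)|N_\n)\big|
\ge(1-x^2)^{\kappa_j}\sum_{\ell\ge1}\ell^{\kappa_j}x^\ell .$$
The right side is unbounded as $x\to1$. Thus $f\notin\BB_\m$, and hence $f\notin Q_{\nu,\m}$.

Now suppose that $Q_{\nu,\n}=Q_{\nu',\n}$ is nontrivial, where $\nu<\nu'$ and $\nu\le p-1$. By (i), $\n$ is full. Every class in $\BB_\n/\NN_\n$ has the representative $\Pi f:=\sum_{\m\supset\n}f_\m$, which satisfies $\|\Pi f\|_{\HH_p}\le C\|f\|_{\BB_\n}$ by \eqref{dist}. So the representatives of a Cauchy sequence for $\|\cdot\|_{\nu,\n}$ or $\|\cdot\|_{\nu',\n}$ converge locally uniformly. By Fatou's lemma, both seminorms are complete. The open mapping theorem then gives $\|f\|_{\nu,\n}\le C\|f\|_{\nu',\n}$.

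Choose $\nu''>\max(\nu',p-1)$ and write $\nu'=(1-\vartheta)\nu+\vartheta\nu''$ with $0<\vartheta<1$. H\"older's inequality yields
$$\|f\|_{\nu,\n}\le C\,\|f\|_{\nu',\n}\le C\,\|f\|_{\nu,\n}^{1-\vartheta}\ \|f\|_{\nu'',\n}^{\vartheta}.$$
Since $\|\cdot\|_{\nu'',\n}$ is equivalent to the Bloch seminorm, it follows that
\begin{equation}\label{last}
\|f\|_{\nu,\n}\le C'\,\|f\|_{\BB_\n}\qquad(f\in Q_{\nu,\n}).
\end{equation}
Let $f\in\BB_\n$ be arbitrary. For $\rho<1$ the dilation $f^\rho$ belongs to $Q_{\nu,\n}$ by Theorem \ref{range}, and $\|f^\rho\|_{\BB_\n}\le\|f\|_{\BB_\n}$ by \eqref{dil}. We apply \eqref{last} to $f^\rho$ and let $\rho\to1$. Fatou's lemma shows that $f\in Q_{\nu,\n}\subset Q_{p-1,\n}$. This contradicts Proposition \ref{random}.
\end{proof}

\begin{remark}
On tube type domains with integral $d/r$, part (i) is the conjecture of Arazy and Engli\v s. On symmetric matrices of even size and on Lie balls of odd dimension at least $3$, there are no full partitions, so every nontrivial $Q$-space is a Bloch space. On the domains not of tube type, full partitions exist. The range for them is $\nu>n-1$ for $r\times n$ matrices with $r<n$, it is $\nu>2r$ for antisymmetric matrices of size $2r+1$, and it is $\nu>7$ for the exceptional domain of dimension $16$.
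\end{remark}

\end{document}
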